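# From Correlation to Metric: Localization Protects Bulk Distances in Random Tensor Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations with 8 and 12 boundary spins suggest that many-body localization (MBL) preserves a correlation between mutual information and lattice distance in random tensor networks. We prove that localization preserves the distances themselves.

First, on an $L\times L$ network of fixed large bond dimension $\chi$, we show that
$$-\ln I(i:j)=\big(2\ln\chi+O(1)\big)\,d_{ij}+\text{offset},$$
where $d_{ij}$ is the distance **through the bulk**. This holds uniformly in $L$ after any quasi-local evolution that approximately conserves the two spins $i$ and $j$. The lower bound on $I$ needs no locality and holds for every $\chi\ge2$.

Second, we apply this to the random-field XXZ ring at any anisotropy. For large disorder $W$, the metric survives at every size up to times $\exp(c\ln^2W/\ln\chi)$. It survives at infinite time if the chain has sufficiently local l-bits, which we verify for $n$ boundary spins when $W\ge\chi^{16n}$. In that regime, as first $L$ and then the even integer $\chi$ grow, the correlation with the lattice metric and the entropy fraction both tend to $1$, and the locality ratio diverges.

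## I. Introduction

Holography proposes that distances can be read from the correlations of a quantum state [1]. Random tensor networks (RTN) [2] turn this proposal into two concrete questions:

1. **Encoding:** does the mutual information (MI) of two boundary sites measure the bulk geodesic between them?
2. **Protection:** which dynamics preserve that relation?

Liang [3] studied both numerically on $3\times3$ and $4\times4$ lattices, evolving the boundary with a disordered XXZ Hamiltonian up to $t=50$. At strong disorder the Pearson correlation between $1/I$ and lattice distance stayed at $r=0.779$, or $0.813$ without Trotter error. It coexisted with an entropy fraction $S/S_{\max}\approx0.9$, a combination called the "golden quadrant". Larger systems and longer times were left open.

Related analytical work addresses other parts of the problem. Reference [2] treats static correlations at large bond dimension. For tensor networks with a physical leg at every vertex, decay of correlations has been proved in certain dimension regimes [4], derived by replicas [5], and deduced from a loop-decay assumption [6]. RTN states equilibrate under Hamiltonians with nondegenerate gaps [7]. We know of no earlier two-sided relation between MI and bulk distance at fixed bond dimension and arbitrary size, even at $t=0$.

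We proceed in two stages. Section III proves such a relation for a general class of evolutions. Its main ingredient is an exact identity that carries a correlation along a bulk geodesic, whatever the surrounding tensors are. Section IV applies the relation to the Hamiltonian of Ref. [3].

## II. Model and Methods

Throughout, $C,c,\chi_0$ denote positive absolute constants, and $C,c$ may change from line to line. The normalized trace is $\tau$.

### A. Random Tensor Networks

Take an $L\times L$ square lattice with $L\ge3$. Its $n=4(L-1)$ perimeter vertices form a ring, and each has one physical leg. All legs have dimension $\chi\ge2$. Place a normalized maximally entangled pair $\Phi$ on every bond, and between every physical leg and its output spin. The boundary state is
$$|\psi\rangle=\Big(\bigotimes_v\langle T_v|\Big)\bigotimes|\Phi\rangle ,$$
where the $T_v$ are independent standard complex Gaussian vectors. We normalize each sample, which gives the Haar ensemble of Refs. [2,3].

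Write $Z(O)=\langle\psi|O|\psi\rangle$ and $Z=Z(1)$. These are linear in each $D_v=|T_v\rangle\langle T_v|$. Wick's theorem gives a sum over permutations of the copies,
$$\mathbb E\,D_v^{\otimes m}=\sum_{\pi\in S_m}\pi. \tag{1}$$

Let $\mathbb E_K$ average over the tensors in a vertex set $K$, and put $Z_K=\mathbb E_KZ$. Then
$$\mathbb E_K\,(Z_K/Z)^{1/2}\le 2^{|K|}. \tag{2}$$
Indeed, $Z$ is a positive quadratic form in each $T_v$, so $Z/Z_{\{v\}}$ is a convex combination of unit exponential variables. By convexity its moment of order $-\frac12$ is at most $\Gamma(\frac12)<2$. Iterating over $K$ gives (2).

### B. Observables

Let $d=d_{ij}$ be the Manhattan distance between distinct boundary sites. It is at most their distance along the ring, so $d\le n/2$. Following Qi [8], we use a logarithmic emergent distance,
$$\hat d_{ij}=-\frac{\ln I(i:j)}{2\ln\chi},\qquad I(i:j)=S(i)+S(j)-S(ij).$$
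We write $\mathrm{Cov}(A,B)=\langle AB\rangle-\langle A\rangle\langle B\rangle$.

### C. Hamiltonian Evolution

The ring carries spins $s=(\chi-1)/2$ with
$$H=\sum_x\big(Y_x+\Delta S^z_xS^z_{x+1}+h_xS^z_x\big),\qquad Y_x=\tfrac12\big(S^+_xS^-_{x+1}+S^-_xS^+_{x+1}\big). \tag{3}$$
The fields $h_x$ are independent and uniform on $[-W,W]$. "Diagonal" always refers to the $S^z$ basis.

More generally, let $\mathcal E(O)=U^\dagger OU$, or an average of such maps, independent of the tensors. We use two conditions on a pair $i,j$.

**(M) Memory.** Every $U$ in the average obeys $\|U^\dagger AU-A\|\le\delta\|A\|$ for all diagonal $A$ on site $i$ or on site $j$, where $\delta=\chi^{-3}/300$.

**(Q) Quasi-locality with radius $R$.** For $A$ on either site and every integer $\ell\ge0$, $\mathcal E(A)$ is within $\chi^{-5\ell}\|A\|$ of an operator supported within ring distance $R+\ell$ of that site. In addition, for $A$ on $i$ and $B$ on $j$,
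$$\|\mathcal E(AB)-\mathcal E(A)\mathcal E(B)\|\le\chi^{R-d}\|A\|\|B\|.$$
The last inequality is automatic for a single unitary.

## III. Results

### A. Geometric Encoding from Local Memory

**Theorem 1.** *Let $I$ be the MI of $i$ and $j$ in the evolved state. For every $L$:*

*(a) If $\chi\ge2$ and (M) holds, then $\mathbb E\,(\chi^{2d}I)^{-1/32}\le C^d\chi^{1/4}$.*

*(b) If $\chi\ge\chi_0$ and (M) and (Q) hold, then $\mathbb E\,(\chi^{2d}I)^{1/32}\le C^d\chi^{C(1+R)}$.*

Under the hypotheses of (b), Markov's inequality gives, with probability at least $1-2e^{-u}$,
$$|\hat d_{ij}-d_{ij}|\le C\Big(1+R+\frac{d_{ij}+u}{\ln\chi}\Big). \tag{4}$$

Some condition on the dynamics is necessary. A Haar-random unitary on the whole boundary gives $\mathbb E I\le\ln(\chi^2\,\mathbb E\,\mathrm{Tr}\rho_{ij}^2)\le\chi^{4-n}$, even for neighbors.

### B. Lower Bound: Transport Along a Geodesic

Take $A=S^z_i/s$ and $B=S^z_j/s$. They are traceless, have norm $1$, and satisfy $\tau(A^2)=\tau(B^2)\ge\frac13$. Their covariance in the evolved state is $N/Z^2$, where
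$$N=\mathrm{Tr}\big[O\,(\psi\psi^\dagger)^{\otimes2}\big],\qquad O=\mathcal E(AB)\otimes1-\mathcal E(A)\otimes\mathcal E(B).$$
Fix a shortest lattice path $P=(v_0,\dots,v_d)$ from $i$ to $j$, and condition on all tensors off $P$.

*Step 1: one vertex.* On two copies, let $F$ be the swap and $G^\pm=G\otimes1\pm1\otimes G$. Let $G,G'$ be traceless Hermitian matrices on different legs of one vertex, with $\tau(G^2),\tau(G'^2)\le1$. Write $[G]=\langle T|G|T\rangle$. Equation (1) with $m=3,4$ gives
$$\mathbb E\big([GG']\,D^{\otimes2}\big)=(GG')^+(1+F)=\tfrac12\big(G^+G'^++G^-G'^-\big)(1+F), \tag{5}$$
$$\mathbb E\big([G][G']\,D^{\otimes2}\big)=\big(2(GG')^++G\otimes G'+G'\otimes G\big)(1+F).$$
Combining the two,
$$\mathbb E\big((3[GG']-[G][G'])\,D^{\otimes2}\big)=G^-G'^-(1+F). \tag{6}$$

Equation (1) also gives $\mathbb E[GG']^2\le\chi^4$ and $\mathbb E[G]^4=3(\mathrm{Tr}\,G^2)^2+6\,\mathrm{Tr}\,G^4\le9\chi^8$, with traces over the vertex space. The test functions in (5) and (6) therefore have $L^2$ norms at most $\chi^2$ and $4\chi^4$.

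*Step 2: the whole path.* Choose $G_1,\dots,G_d$ from a $\tau$-orthonormal basis of traceless Hermitian matrices, and set $G_0=A$, $G_{d+1}=B$. At $v_k$, put $G=G_k$ on the incoming leg and $G'=G_{k+1}^T$ on the outgoing leg. The first and last of these legs are the physical legs of $i$ and $j$.

Let $f$ be the product of the test function (6) at $v_0$ and the test functions (5) at $v_1,\dots,v_d$. There are $(\chi^2-1)^d$ such functions, each of norm at most $4\chi^{2d+4}$. They are mutually orthogonal, because different choices of $G_k$ give orthogonal factors at $v_k$.

A bond carrying operators $X,X'$ at its two ends contributes $\tau(X^TX')$. For a basis element $G$,
$$\tau\big((G^-)^2\big)=2,\qquad \tau\big(F(G^-)^2\big)=\tau(G^-G^+)=\tau(FG^-G^+)=0 .$$
By (6), the first vertex supplies only $G^-$. Each bond therefore selects the minus term in (5) at the next vertex, and forces the same choice between $1$ and $F$. Its factor $2$ cancels the $\frac12$ in (5).

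Only two terms survive: no swap, and a swap on every leg leaving $P$. The remaining tensors are identical in the two copies, so the second term swaps all outputs. Hence
$$\boxed{\ \mathbb E_P\big[f\,(\psi\psi^\dagger)^{\otimes2}\big]=Z_P^2\,A^-B^-(1+F)\,\varrho^{\otimes2}\ } \tag{7}$$
Here $\varrho=\mathbb E_P[\psi\psi^\dagger]/Z_P$ is the maximally mixed state on $i,j$ tensored with a state of the other spins.

The right side of (7) has no factor that decays with $d$. This is why a fixed error in (M) cannot erase an exponentially small correlation.

*Step 3: second moment.* Without evolution, $O$ may be replaced by its symmetrization $\frac12A^-B^-$. Its trace against (7) is then $2\tau(A^2)\tau(B^2)Z_P^2\ge\frac29Z_P^2$, since the swap term vanishes on site $i$.

By (M), evolution changes $O$ by at most $4\delta$. The right side of (7) has trace norm at most $8Z_P^2$, and $32\delta<\frac19$. So $\mathbb E_P(fN)\ge Z_P^2/9$ for every $f$. Bessel's inequality yields
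$$\mathbb E_PN^2\ge36^{-2}\,(3/4)^d\,\chi^{-2d-8}Z_P^4. \tag{8}$$

*Step 4: typical values.* The Carbery–Wright inequality [9] states that a real polynomial $p$ of degree at most $m$, in any number of independent Gaussians, obeys $\Pr(|p|\le\epsilon\,\mathbb E|p|)\le Cm\epsilon^{1/m}$. For $p\ge0$ and $m=8$ it gives $\mathbb Ep^{-1/16}\le C(\mathbb Ep)^{-1/16}$.

Both $N^2$ and its partial averages are nonnegative and have degree at most $8$ in each tensor. Applying the inequality one vertex at a time gives $\mathbb E_P|N|^{-1/8}\le C^d(\mathbb E_PN^2)^{-1/16}$. By Cauchy–Schwarz, Jensen's inequality and (8),
$$\mathbb E_P|N/Z^2|^{-1/16}\le\big(\mathbb E_P|N|^{-1/8}\big)^{1/2}Z_P^{1/8}\le C^d\chi^{(2d+8)/32}.$$
Pinsker's inequality gives $I\ge\frac12\mathrm{Cov}(A,B)^2$ [10]. This proves Theorem 1(a). ∎

### C. Upper Bound: Absence of Shortcuts

We combine a Peierls contour expansion with fractional moments, a device familiar from localization theory [11].

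**Lemma 1.** *Let $\chi\ge\chi_0$. Let $A,B$ have norm at most $1$ and act on arcs $X_A\ni i$ and $X_B\ni j$ of total length $x$. In the initial state,*
$$\mathbb E|\mathrm{Cov}(A,B)|^{1/8}\le C^d\chi^{(2x+2-d)/8}.$$

*Proof.* If the arcs overlap, then $d\le x$ and the claim is trivial. Assume they are disjoint.

*Cancellation.* In both copies of $N=Z(AB)Z-Z(A)Z(B)$, expand $D_v=1+(D_v-1)$. Let $\Sigma_1,\Sigma_2$ be the sets where the second term is chosen. Call the vertices of $\Sigma=\Sigma_1\cup\Sigma_2\cup X_A\cup X_B$ occupied. Each term factorizes over the connected components of $\Sigma$.

If $i$ and $j$ lie in different components, exchange $\Sigma_1$ and $\Sigma_2$ outside the component of $i$. This matches the terms of $Z(AB)Z$ with those of $Z(A)Z(B)$, so such $\Sigma$ contribute zero.

*Contours.* Draw the vertices as unit cells. Start on an outer side of cell $i$ and walk with occupied cells on the left, turning left at diagonal contacts. This traces the outer contour $\gamma$ of the component of $i$.

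Each step inspects at most two new cells. Thus prescribing $\gamma$ amounts to prescribing the occupation of at most $3|\gamma|$ cells, with no constraint elsewhere. There are at most $3^m$ contours of length $m$. Only contours that reach $j$ contribute, and these have $|\gamma|\ge2d$.

Let $K$ be the set of prescribed lattice vertices outside $X_A\cup X_B$. Summing over all unconstrained choices gives $N=\sum_\gamma N_\gamma$. In $N_\gamma$, the factor $D_v^{\otimes2}$ is replaced by $1$ at the empty vertices of $K$ and by $D_v^{\otimes2}-1$ at its occupied vertices.

*Weight of a contour.* By (1),
$$\mathbb E\,(D^{\otimes2}-1)^{\otimes2}=\sum_{\pi\in S_4\setminus\{e,(12),(34)\}}\pi .$$
So $\mathbb E_K|N_\gamma|^2$ has at most $21^{3|\gamma|}$ terms. In each, every occupied $v\in K$ carries a permutation $\pi_v\ne e$.

Let $\phi$ be the vector obtained by projecting only the tensors outside $K$, so that $\|\phi\|^2=Z_K$. Each term is the expectation in $\phi^{\otimes4}$ of these permutations times an output operator of norm at most $4$.

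Suppose a leg of an occupied $v\in K$ crosses $\gamma$. Its pair $\Phi$ is a tensor factor of $\phi$, and nothing acts on the far end. It therefore contributes $\tau(\pi_v)\le1/\chi$. There are at least $|\gamma|-4x-4$ such legs, allowing for the two arcs and the four corners. The remaining factor is at most $4\|\phi\|^8$ in modulus. Hence
$$\mathbb E_K|N_\gamma|^2\le C^{|\gamma|}\chi^{4x+4-|\gamma|}Z_K^4 .$$
Using (2),
$$\mathbb E_K\Big|\frac{N_\gamma}{Z^2}\Big|^{1/8}\le\Big(\mathbb E_K\Big|\frac{N_\gamma}{Z_K^2}\Big|^{1/4}\Big)^{1/2}\Big(\mathbb E_K\sqrt{\frac{Z_K}{Z}}\Big)^{1/2}\le C^{|\gamma|}\chi^{(4x+4-|\gamma|)/16}.$$
The function $|z|^{1/8}$ is subadditive, and the sum over $|\gamma|\ge2d$ converges geometrically for $\chi\ge\chi_0$. ∎

*Proof of Theorem 1(b).* Let $A$ and $B$ be matrix units on $i$ and $j$. By (Q), $\mathcal E(A)=\sum_{\ell\ge0}A_\ell$, where $A_\ell$ has radius $R+\ell$ and norm at most $2\chi^{5-5\ell}$. The same holds for $B$.

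Apply Lemma 1 to $A_\ell,B_m$ with $x\le4R+2\ell+2m+2$. Sum over $\ell,m$ and over the $\chi^4$ pairs of matrix units, and add the factorization error in (Q). For $\eta=\rho_{ij}-\rho_i\otimes\rho_j$ in the evolved state, this gives
$$\mathbb E\|\eta\|_2^{1/8}\le C^d\chi^{R+6-d/8}. \tag{9}$$
This step does not use (M).

Let $\lambda_i$ be the smallest eigenvalue of $\rho_i$. Bounding the relative entropy by the Rényi divergence of order two,
$$I\le\ln\mathrm{Tr}\big[\rho_{ij}^2(\rho_i\otimes\rho_j)^{-1}\big]\le\frac{\|\eta\|_2^2}{\lambda_i\lambda_j}. \tag{10}$$
Appendix A shows that (M) implies $\mathbb E\lambda_i^{-1/4}\le6\chi^5$, and likewise for $j$. Hölder's inequality applied to (9) and (10) finishes the proof. ∎

## IV. Localization Protects the Bulk Metric

### A. Arbitrary System Size

**Theorem 2.** *There is an absolute constant $C_1$ with the following property. Let $k\ge1$ be an integer and $W\ge\chi^{C_1k}$, and let $L,\Delta,i,j$ be arbitrary. For $U=e^{-iHt}$ and all $|t|\le W^k$:*

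- *(M) holds outside a set of fields of probability $2W^{-1/4}$;*
- *(Q) holds with $R=Ck(1+\nu)$, where $\nu$ is a function of the fields with $\Pr(\nu\ge q)\le2^{1-q}$.*

*For these fields, Theorem 1(a) holds at each such time. If $\chi\ge\chi_0$, so does the distance law (4).*

The proof is in Appendix B. Taking $k$ maximal gives a lifetime of at least $\exp(c\ln^2W/\ln\chi)$, independent of $L$. Over this interval the offset in (4) grows at most logarithmically in time.

### B. Infinite Times

We use the l-bit description of MBL [12] in the following quantitative form. Write $H=\mathcal U\Lambda\mathcal U^\dagger$ with $\Lambda$ diagonal. Site $i$ carries an **l-bit of radius $R$** if:

1. $\|\mathcal UA\mathcal U^\dagger-A\|\le\frac\delta2\|A\|$ for all diagonal $A$ on $i$.
2. For all $q,\ell\ge0$ and all $A$ supported within ring distance $q$ of $i$, both $\mathcal UA\mathcal U^\dagger$ and $\mathcal U^\dagger A\mathcal U$ are within $\chi^{-15\ell}\|A\|$ of operators supported within distance $2q+R+\ell$ of $i$.

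An overline denotes the infinite-time average.

**Theorem 3.** *Suppose $i$ and $j$ carry l-bits of radius $R$ for the same $\mathcal U$.*

*(a) The bound of Theorem 1(a) holds at every real $t$.*

*(b) For even $\chi\ge\chi_0$, outside a null set of fields, $\overline{\mathbb E(\chi^{2d}I_t)^{1/32}}\le C^d\chi^{C(1+R)}$. Thus (4) holds with probability taken over the tensors and over time.*

*(c) If $W\ge\chi^{16n}$, then with probability at least $1-W^{-1/4}$ the hypothesis holds at all sites with $R=2$.*

*Proof.* For diagonal $A$, the operator $\mathcal UA\mathcal U^\dagger$ is conserved. So (M) holds at all times, which gives (a). Part (c) is proved in Appendix B.

For (b), Appendix C shows that, for even $\chi$ and almost all fields, the spectrum is simple and each nonzero gap occurs at most $\chi^42^n$ times. The time-averaged evolution is therefore
$$\mathcal E(O)=\mathcal U\,\mathrm{diag}(\mathcal U^\dagger O\,\mathcal U)\,\mathcal U^\dagger .$$
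Taking the diagonal part enlarges neither supports nor norms. For $\|A\|\le1$ on either site, two uses of property 2 approximate $\mathcal E(A)$ within radius $3R+3\ell$, with error $3\chi^{-15\ell}$.

The diagonal part is also multiplicative on disjoint supports. Taking the largest $\ell$ with $2(R+\ell)<d$ bounds the factorization error by $6\chi^{2R+2-d}$. This bound is trivial if no such $\ell\ge0$ exists. So (Q) holds with radius $3R+5$, and (9) applies to the time-averaged state.

It remains to control fluctuations in time. The ensemble is invariant under single-site unitaries. Hence $\mathbb E\rho^{\otimes2}$ is a mixture of products of normalized symmetric and antisymmetric projectors, and $\mathbb E\rho^{\otimes2}\le(4/\chi^2)^n$. The energy populations thus obey $\mathbb E\,p_\alpha p_\beta\le(4/\chi^2)^n$. Applying Cauchy–Schwarz within each gap, as in Ref. [13], gives
$$\mathbb E\,\overline{\big|\langle O\rangle_t-\overline{\langle O\rangle}\big|^2}\le\chi^42^n\sum_{\alpha\ne\beta}\mathbb E[p_\alpha p_\beta]\,|O_{\alpha\beta}|^2\le\chi^4(8/\chi)^n\,\tau(O^\dagger O). \tag{11}$$

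Since $n\ge2d$, estimate (9) with radius $3R+5$ also holds for the time average of $\mathbb E\|\eta_t\|_2^{1/8}$. Equation (10) and Appendix A apply at each time, and (b) follows. ∎

### C. The Corner of the Golden Quadrant

Let $r$ be the Pearson correlation between $\min(\hat d_{ij},n/2)$ and $d_{ij}$ over all pairs. Let $\mathcal L$ be the mean MI of adjacent sites divided by the mean MI of non-adjacent sites. Let $S$ be the entropy of half the ring, with $S_{\max}=\frac n2\ln\chi$. In this subsection, means include the tensors and the fields.

**Corollary.** *Let $\chi\ge\chi_0$. In the setting of Theorem 2, at each $|t|\le W^k$,*
$$\mathbb E\,r\ge1-C\Big(\frac1{\ln^2\chi}+\frac{k^2}{L^2}\Big),\qquad \mathcal L\ge\frac{c\,n}{k\,\chi^{11}}. \tag{12}$$
*If instead $\chi$ is even and $W\ge\chi^{16n}$, then (12) holds with $k=1$ when the means include the infinite-time average. In that case, moreover,*
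$$\mathbb E\,\overline S/S_{\max}\ge1-\frac8n-\frac5{\ln\chi}.$$

*Proof. Correlation.* By (4), pairs obeying (M) have mean squared distance error at most $C(k^2+L^2/\ln^2\chi)$. A pair fails (M) with probability at most $2W^{-1/4}\le C/\ln^2\chi$, and its error is then at most $n$. The variance of $d_{ij}$ over pairs is at least $cL^2$. Centered vectors $a,b$ have correlation at least $1-2\|a-b\|^2/\|b\|^2$, which gives the first bound.

*Locality ratio.* Theorem 1(a) and Jensen's inequality bound the mean adjacent MI below by $c\chi^{-10}$. Fannes' inequality and (9) bound the tensor average of any $I(i:j)$ by
$$C\ln\chi\,\min\big(1,\chi^{R+7-d/16}\big).$$
At most $8d+4$ boundary sites lie within distance $d$ of $i$, and $R/k$ has an exponential tail. Hence $\sum_j\mathbb E\,I(i:j)\le Ck\ln\chi$, which gives the second bound. In the infinite-time case the exceptional fields have probability below $1/n$, so they do not affect this estimate.

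*Entropy.* Let $X$ be half the ring, and let $\rho_X^\alpha$ be the reduced eigenstates. Since $\sum_\alpha\rho_X^\alpha=\chi^{n/2}\,1$,
$$\mathbb E\,\mathrm{Tr}\,\overline{\rho}_X^{\,2}=\sum_{\alpha\beta}\mathbb E[p_\alpha p_\beta]\,\mathrm{Tr}\,\rho_X^\alpha\rho_X^\beta\le4^n\chi^{-n/2}.$$
Summing (11) over an operator basis of $X$ shows that fluctuations add at most $\chi^48^n\chi^{-n/2}$ to the mean purity. Now use $S\ge-\ln\mathrm{Tr}\rho_X^2$ and Jensen's inequality. ∎

## V. Discussion

### A. Comparison with the Numerical Results

| | Ref. [3] | This work |
|---|---|---|
| Evidence | simulation | proof |
| Boundary size | $8$ or $12$ | arbitrary |
| Time | $t\le50$ | $e^{c\ln^2W/\ln\chi}$, or infinite with l-bits |
| Protected object | aggregate statistics of the MI | each bulk distance, Eq. (4) |
| Correlation | $0.78$–$0.81$, using $1/I$ | $\to1$, using $-\ln I$ |
| Locality ratio at $\Delta=50$ | $1.57$ and $3.19$ | at least linear in $n$ |
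| Late-time $S/S_{\max}$ | about $0.9$ | $\to1$ |

The two correlations are different statistics. The distances $1/I$ and $-\ln I$ order the pairs identically, but Theorem 1 shows that $1/I$ grows exponentially with $d$. On large lattices it is the logarithm that is linear in distance.

### B. Connection to Many-Body Physics

Slow dynamics of the kind used in Theorem 2 is established for strongly disordered systems in Refs. [14,15]. Appendix B gives a direct proof of the version needed here, for any spin and uniformly in $\Delta$. The new step is the passage from such estimates to the bulk metric.

Reference [3] argues that the many-body interaction is essential. Theorem 1 shows that the metric does not need it, since on-site fields alone satisfy (M) and (Q). The couplings enter through the gap count, which produces the nearly maximal late-time entropy.

### C. Limitations and Outlook

- **Constants.** The thresholds $\chi_0$ and $C_1$ are large. The theorems do not certify the simulated point $\chi=4$, $W=30$.
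- **Order of limits.** Infinite time together with infinite size, at fixed $W$, requires the l-bit hypothesis. For related spin-$\frac12$ chains, forms of MBL have been proved under a level-statistics assumption or with heavy-tailed weak links [16,17]. We do not prove it for (3) in that limit.
- **Parity.** Theorem 3(b) and the infinite-time part of the Corollary are proved only for even $\chi$.
- **Scope.** We treat geodesic distances between boundary sites. We make no claim about gravitational dynamics, or about survival of the minimal-cut entropy formula.

## VI. Conclusions

1. **MI measures bulk distance.** Its decay rate is $2\ln\chi+O(1)$ per lattice step, with matching bounds uniform in size.
2. **Two remembered spins suffice.** Local memory preserves the correlation along an entire geodesic, for every $\chi\ge2$.
3. **Disorder protects the metric.** The protection lasts quasi-polynomially long in $W$ at every size, and indefinitely in the presence of l-bits.
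4. **Structure and entanglement can be maximal together.** At sufficiently strong disorder, the late-time metric correlation and entropy fraction both approach $1$.

## Appendix A: The Smallest Eigenvalue of $\rho_i$

We use a standard smoothing estimate (cf. [18]). If $\mathsf G$ is a standard complex Gaussian $\chi\times\chi$ matrix and $M$ is fixed, then
$$\Pr\big(\sigma_{\min}(M+\mathsf G)\le\epsilon\big)\le\chi^2\epsilon^2,\qquad \mathbb E\,\sigma_{\min}(M+\mathsf G)^{-1}\le2\chi. \tag{A1}$$
Indeed, on this event some row is within $\sqrt\chi\,\epsilon$ of the span of the others. For each row this has probability at most $\chi\epsilon^2$.

Let $i'$ be a ring neighbor of $i$, and put $K=\{i,i'\}$. In components,
$$\psi=\sum\overline{T_i^{\,abc}}\;\overline{T_{i'}^{\,a'bc'}}\;|a\rangle|a'\rangle\,\varphi_{cc'} ,$$
where the bar now denotes complex conjugation. The vectors $\varphi_{cc'}$ depend only on the other tensors, and there are at most $\chi^4$ of them. Since $Z_K=\chi^3\sum\|\varphi_{cc'}\|^2$, some $\varphi_{c_0c_0'}$ has squared norm $\beta^2\ge Z_K\chi^{-7}$.

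Define
$$J|b\rangle=\sum_{a'c'}\overline{T_{i'}^{\,a'bc'}}\,|a'\rangle\,\varphi_{c_0c'}.$$
Projecting onto $\varphi_{c_0c_0'}$ and using (A1) gives $\mathbb E_K\,\sigma_{\min}(J)^{-1}\le2\chi/\beta$. Given $T_{i'}$, we have $\psi=(1\otimes J)g+\psi'$, where $g\in\mathbb C^\chi\otimes\mathbb C^\chi$ is standard Gaussian and independent of $\psi'$.

Average $U$ over conjugation by diagonal unitaries on $i$. By (M), this shows that $U$ is within $\delta$ of an operator $\sum_a|a\rangle\langle a|\otimes U_a$, with $\sigma_{\min}(U_a)\ge1-\delta$.

Let $E$ be the range of $J$. Consider a Gaussian map from the span of the spaces $U_aE$ to $\mathbb C^\chi$. By (A1) and Markov's inequality, with probability at least $\frac12$ it has norm at most $2\chi^{3/2}$ and smallest singular value at least $\frac12\chi^{-3/2}$ on every $U_aE$. Fix such a map and rescale it to a contraction $\Pi$. On $\mathbb C^\chi\otimes E$,
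$$\sigma_{\min}\big((1\otimes\Pi)U\big)\ge\tfrac14(1-\delta)\chi^{-3}-\delta\ge\tfrac18\chi^{-3}.$$

View $(1\otimes\Pi)U\psi$ as a $\chi\times\chi$ matrix $M'$. In law it equals $\frac18\chi^{-3}\sigma_{\min}(J)\,\mathsf G$ plus an independent matrix. Also $Z\rho_i\ge M'M'^\dagger$. A second use of (A1) gives
$$\mathbb E_K(Z\lambda_i)^{-1/2}\le32\chi^5/\beta\le32\chi^{17/2}Z_K^{-1/2}.$$
Cauchy–Schwarz now yields $\mathbb E\lambda_i^{-1/4}\le6\chi^5$. The bound extends to averages of unitaries because $\lambda_{\min}(\rho)^{-1/4}$ is convex in $\rho$. ∎

## Appendix B: Localization Estimates for the XXZ Ring

### 1. Diagonalizing a window

A *window* $\Omega$ is an arc of $w\ge8$ sites, or the whole ring with $w=n$. Assume $W\ge\chi^{16w}$. Let $H_0$ contain the field and Ising terms inside $\Omega$. Let $H_\Omega$ be $H_0$ plus the hopping terms inside $\Omega$ that avoid its two end sites. For the whole ring, $H_\Omega=H$.

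Call $\Omega$ *good* if the $\chi^w$ levels of $H_0$ are at least $\sqrt W$ apart. Each level difference contains some $h_x$ with a nonzero integer coefficient. So, for any $\Delta$, the window is bad with probability at most $\chi^{2w}W^{-1/2}\le W^{-1/4}$.

**Lemma 2.** *For a good window, $H_\Omega=\mathcal U\Lambda\mathcal U^\dagger$ with $\Lambda$ diagonal. The unitary $\mathcal U$ acts on $\Omega$ and commutes with $S^z$ at the end sites. Moreover:*

- *For any $A$, each of $\mathcal UA\mathcal U^\dagger$ and $\mathcal U^\dagger A\mathcal U$ has the form $A+\sum_{p\ge1}A_p$, with $\|A_p\|\le2W^{-p/4}\|A\|$. The support of $A_p$ extends that of $A$ by at most $2p+1$ sites on each side, within $\Omega$.*
- *$\Lambda=H_0+\sum_{p\ge1}\Lambda_p$, with $\|\Lambda_p\|\le W^{3/8-p/4}$. Each $\Lambda_p$ is a sum of diagonal terms on at most $2p+2$ consecutive sites.*

*Proof.* Multiply each hopping term by a complex variable $z_x$ with $|z_x|\le W^{1/4}$. The perturbation has norm at most $w\chi^2W^{1/4}\le W^{3/8}$. The Riesz projection $\Pi_m$ continuing a configuration $m$ is therefore analytic and within $3W^{-1/8}$ of $|m\rangle\langle m|$. Define
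$$\mathcal U|m\rangle=\Pi_m|m\rangle\big/\langle m|\Pi_m|m\rangle^{1/2}.$$
This is analytic, and unitary for real $z$. It obeys $\|\mathcal U-1\|\le10\chi^wW^{-1/8}<\frac1{10}$. The diagonal matrix $\Lambda=\mathcal U^{-1}H_\Omega\,\mathcal U$ obeys $\|\Lambda-H_0\|\le W^{3/8}$. Cauchy's estimate for the homogeneous parts of degree $p$, evaluated at $z_x=1$, gives the norm bounds.

A monomial of degree $p$ involves at most $p$ bonds. Set the other variables to zero. Then $S^z$ is conserved on all untouched sites, and the touched sites form runs of length at most $2p$. Given the conserved values, the runs decouple. So $\mathcal U$ is a product of commuting factors and $\Lambda-H_0$ is a sum of terms, each acting on one run and diagonally on its two neighbors. This gives the support statements. ∎

*Proof of Theorem 3(c).* Take $\Omega$ to be the whole ring, so that $W\ge\chi^{128}$. Property 1 follows from $4W^{-1/4}\le\delta/2$. For property 2, keep the terms with $2p+1\le\ell+2$. The error is at most $4W^{-1/4-\ell/8}\|A\|\le\chi^{-15\ell}\|A\|$. ∎

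### 2. Proof of Theorem 2

Set $\kappa=12k$ and $w=10\kappa$, and let $A$ act on site $i$ with $\|A\|=1$. If $n\le w$, then (Q) is trivial and (M) follows from Theorem 3(c). Assume $n>w$.

*Memory.* Suppose the window centered at $i$ is good and $A$ is diagonal. Then $\tilde A=\mathcal UA\mathcal U^\dagger$ commutes with $H_\Omega$. It also commutes with all other terms of $H$, except the four hopping terms touching the end sites. Only orders $p\ge\kappa$ reach these, so $\|[H,\tilde A]\|\le32\chi^2W^{-3k}$. For $|t|\le W^k$,
$$\|A(t)-A\|\le8W^{-1/4}+32\chi^2W^{-2k}\le\delta .$$

*Quasi-locality.* Place disjoint windows of length $w$ around the ring, separated by single sites apart from one gap of length at most $w+1$. They are good independently. Let $\mathcal U$ now be the product of the unitaries of the good windows. Then
$$\mathcal U^\dagger H\mathcal U=H'+\sum_{\Omega\ \rm good}V_\Omega,\qquad \|V_\Omega\|\le W^{-2k}.$$
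Here $V_\Omega$ collects the orders $p\ge\kappa$ of $\Lambda$ and of the four conjugated hopping terms at the ends of $\Omega$.

The diagonal terms of $H'$ span at most $2\kappa$ sites. Its other terms enter a good window by at most $2\kappa+1$ sites. Cut the ring at the centers of the good windows, and group the terms of $H'$ by the segment containing their leftmost site. Terms from different groups overlap only if both are diagonal, so the groups commute.

Let $X_q$ be the smallest arc containing $i$ and the $q$ nearest good windows strictly on each side of it. If there are too few good windows, let $X_q$ be the whole ring. For $q\ge1$ and an operator supported in $X_q$:

- conjugation by $\mathcal U$ or $\mathcal U^\dagger$ keeps it in $X_q$;
- evolution by $H'$, for any time, keeps it in $X_{q+1}$;
- at most $2q+3$ of the operators $e^{iH't}V_\Omega e^{-iH't}$ overlap it, and its commutators with them lie in $X_{q+2}$.

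Expand $A(t)$ in a Dyson series in the $V_\Omega$. The term of order $m$ is supported in $X_{2m+2}$. Its norm is at most
$$\frac{(2|t|W^{-2k})^m}{m!}\prod_{a=0}^{m-1}(4a+7)\le(14W^{-k})^m .$$

Let $\nu_i$ be the largest $q$ such that, on one side of $i$, fewer than half of the first $q$ windows are good. Here we count up to the opposite point of the ring, and put $\nu_i=0$ if there is no such $q$. For $q\ge1$,
$$\Pr(\nu_i\ge q)\le2\sum_{q'\ge q}(2W^{-1/8})^{q'}\le2^{-q}.$$
The arc $X_q$ lies within distance $C_2k(q+\nu_i)$ of $i$, for an absolute constant $C_2$.

Put $\nu=\max(\nu_i,\nu_j)$ and $R=2C_2k(1+\nu)$. Truncate the series at order $m=\lfloor\ell/(2C_2k)\rfloor$. The result is supported within distance $R+\ell$, and the error is at most $W^{-k(m+1)/2}\le W^{-\ell/(4C_2)}$. This is at most $\chi^{-5\ell}$ for large $C_1$. The same arguments apply at $j$. ∎

## Appendix C: Multiplicity of Energy Gaps

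**Lemma 3.** *For even $\chi$, any $\Delta$, and almost all $h$, the spectrum of (3) is simple and each nonzero gap occurs at most $\chi^42^n$ times.*

*Proof.* The characteristic polynomials of $H$ and of $[H,\cdot\,]$ are polynomial in $h$. Their root multiplicities are therefore constant outside a null set, and we may compute them at large generic $h$.

There the levels are simple and have convergent perturbation series
$$E_m=h\cdot m+\sum_{p\ge1}e_p(m;h),$$
with $e_p$ rational and homogeneous of degree $1-p$. Two gaps coincide generically only if they agree order by order. In particular, equal gaps have the form $E_{m+\mu}-E_m$ with the same vector $\mu\ne0$. We count the possible $m$.

*A residue.* Let $x,y$ be at ring distance $\ell<n/2$. Near a generic point of the hyperplane $h_x=h_y$, a Schrieffer–Wolff transformation with regular coefficients removes all off-diagonal terms except net transfers between $x$ and $y$.

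The first such transfer occurs at order $\ell$ and uses each bond of the short arc once. It is a combination of nested commutators of the operators $S^+_vS^-_{v+1}$, with coefficients depending only on $h$. Since $[S^+,S^-]=2S^z$, it equals
$$\alpha(h)\,S^+_x\Big(\prod_{x<v<y}S^z_v\Big)S^-_y+\text{h.c.}$$
On the hyperplane, the one-magnon sector gives $\alpha\propto\prod_{x<v<y}(h_x-h_v)^{-1}\ne0$.

The pole of $e_{2\ell}$ at $h_x=h_y$ comes from second-order perturbation theory in this term. Put $\sigma=s(s+1)$, $a=m_x$ and $b=m_y$. The two directions of transfer contribute
$$(\sigma-a^2-a)(\sigma-b^2+b)-(\sigma-a^2+a)(\sigma-b^2-b)=2a\big[b^2-(a-\sigma/a)\,b-\sigma\big].$$
Up to a nonzero factor independent of $m$, the residue is therefore
$$\Gamma_{xy}(m)=a\big[b^2-(a-\sigma/a)\,b-\sigma\big]\prod_{x<v<y}m_v^2 .$$
For even $\chi$ all spin values are half-integers, so $a$ and the product are nonzero.

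*Counting.* The gap determines $\Gamma_{xy}(m+\mu)-\Gamma_{xy}(m)$. Given the spins from $x$ up to the site before $y$, this is a polynomial of degree at most two in $m_y$. It leaves at most two choices for $m_y$ unless it is constant. Comparing the coefficients of $b^2$ and $b$, constancy requires
$$2\mu_y=\mu_x\Big(1+\frac{\sigma}{m_x(m_x+\mu_x)}\Big). \tag{C1}$$
We have $|m_x(m_x+\mu_x)|\le s^2<\sigma$. So for $\mu_x\ne0$, equation (C1) singles out one value $\mu_*$ of $\mu_y$, which is neither $0$ nor $\mu_x$.

Fix a site $x$ with $\mu_x\ne0$ and choose $m_x$ freely. Move away from $x$ in each direction. Sites with $\mu_y\ne\mu_*$ allow at most two choices. At the first site with $\mu_y=\mu_*$, allow $\chi$ choices. For later sites with that value, use this first site in place of $x$. Equation (C1) then fails, so these sites also allow at most two choices.

Finally, allow $\chi$ choices at the site opposite $x$. The total is at most $\chi^42^n$. ∎
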